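# A short proof of the sharp $L^2$ estimate for oscillatory integral operators with smooth phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that a one-dimensional oscillatory integral operator with $C^\infty$ phase decays on $L^2$ at the rate given by the Newton polygon. This proves Rychkov's theorem in the stronger, logarithm-free form due to Greenblatt. We cut the support into finitely many pieces, independent of the frequency, and estimate each piece by $TT^*$ and the scalar van der Corput lemma.

## 1. Introduction

Let $S$ be a real $C^\infty$ function near the origin of $\mathbb R^2$, and put

$$
T_\lambda f(x)=\int e^{i\lambda S(x,y)}\chi(x,y)f(y)\,dy,\qquad F=\partial_x\partial_yS .
$$

Assume that the Taylor series $\sum c_{pq}x^py^q$ of $F$ at the origin is not zero. The *Newton polygon* $\mathcal N$ is the convex hull of the quadrants $(p,q)+[0,\infty)^2$ with $c_{pq}\ne0$. Let $t$ be the least number such that $(t,t)\in\mathcal N$.

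**Theorem.** *There is $\varepsilon>0$, depending only on $S$, such that for every $\chi\in C_c^\infty((-\varepsilon,\varepsilon)^2)$,*

$$
\|T_\lambda\|_{L^2(\mathbb R)\to L^2(\mathbb R)}\le C(S,\chi)\,\lambda^{-\frac1{2t+2}}\qquad(\lambda>0).
$$

### Previous results

The case $t=0$ is due to Hörmander [H]. Phong and Stein [PS] proved the theorem for real-analytic $S$, and showed that the exponent is sharp when $\chi(0,0)\neq0$. Greenblatt [G1] gave a simpler proof of their theorem by a direct resolution of singularities. Phong, Stein and Sturm [PSS] obtained uniform estimates for polynomial phases.

For smooth $S$, the estimate with an arbitrarily small loss in the exponent is implicit in Seeger [S1, S2]. Rychkov ([R1] and [R2, Theorem 1.1]) proved the sharp estimate unless $F$ is *exceptionally degenerate*. This means that its Taylor series is $U(x,y)(y-g(x))^N$, where $N\ge2$, $U(0,0)\neq0$, and $g(x)=cx+\cdots$ with $c\ne0$. In that case his thesis [R2] gives the bound

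$$
C\lambda^{-\frac1{N+2}}(\log\lambda)^{\frac{2N-1}{N+2}} .
$$

Here $t=N/2$, so the Theorem contains both parts of Rychkov's result.

Rychkov's proof uses a smooth Puiseux factorization, Whitney decompositions, almost orthogonality and Seeger's method. Greenblatt [G2] removed the logarithm by combining a coarse resolution of singularities, a stopping time argument and extensions of the methods of [PS]. I know of no simpler earlier proof for smooth phases. See [X, KK] for recent accounts of the subject.

### What is new

The statement is Greenblatt's, and the contribution of this paper is the proof. It uses no Puiseux series, preparation theorem, iterated resolution, stopping time, dyadic decomposition or almost orthogonality. The only results quoted are the scalar van der Corput lemma and Schur's test.

The idea is clearest in the exceptional case, say $F=(y-x)^m+$ higher order terms. Let $K(x,z)$ be the kernel of $T_\lambda T_\lambda^*$, and let $h=|x-z|$. Van der Corput's lemma gives $|K|\lesssim(\lambda h)^{-1/(m+1)}$, which is not enough by itself.

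Now cut the support into $2^m$ sets according to the *signs* of $F,\partial_xF,\dots,\partial_x^{m-1}F$. For each set the same bound still holds. In addition, $\int_z^xF(u,y)\,du$ has no cancellation, which gives $|K|\lesssim(\lambda h^{m+1})^{-1}$. The minimum of the two bounds has integral $C\lambda^{-2/(m+2)}$ in $h$, and this is the sharp estimate. We never need to describe the zero set of $F$.

Several ingredients have precedents. Sectors adapted to an edge of $\mathcal N$ are the usual first step of a resolution, as in [G1]. That sign conditions on successive derivatives define an interval is Thom's lemma [BCR, §2.5]. Horizontally convex sets are used for related estimates in [CCW, PSS]. Rychkov applies $TT^*$ and van der Corput's lemma near the axes [R2, §4.3], and he counts intervals using the nonvanishing of all derivatives of one order [R2, §4.5]. In the latter section, following Seeger, he localizes the dyadic *size* of each lower derivative, which costs logarithms. We fix only the signs.

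## 2. Tools

**Van der Corput's lemma** [St, Ch. VIII, §1.2]. *Let $\phi,\psi$ be smooth on a bounded interval $I$, with $\phi$ real and $|\phi^{(n)}|\ge\mu>0$ for some $n\geq1$. If $n=1$, assume also that $\phi'$ is monotone or that $\int_I|\phi''|\le A\mu$. Then*

$$
\Big|\int_Ie^{i\lambda\phi}\psi\Big|\le C(\lambda\mu)^{-1/n}\Big(\sup_I|\psi|+\int_I|\psi'|\Big),
$$

*where $C$ depends only on $n$ and $A$.*

For $n=1$ this is a single integration by parts, since either hypothesis gives $\int_I|(1/\phi')'|\le\max(1,A)/\mu$.

**Schur's test.** *An integral operator with Hermitian kernel $K$ has $L^2$ norm at most $\sup_x\int|K(x,z)|\,dz$.*

**Sign lemma.** *Let $m\ge1$, and let $g$ be real and smooth on an interval $I$ on which $g^{(m)}$ does not vanish. Let $z<x$ be points of $I$ such that $g^{(j)}(z)$ and $g^{(j)}(x)$ have the same nonzero sign $s_j$ for each $0\le j<m$. Then*

$$
\Big|\int_z^xg\Big|\ge c_m(x-z)^{m+1}\min_{[z,x]}|g^{(m)}|,
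$$

*where $c_m>0$ depends only on $m$.*

*Proof.* If $g^{(j+1)}$ does not vanish on $[z,x]$, then $g^{(j)}$ is monotone there. It has sign $s_j$ at both ends, so it does not vanish on $[z,x]$ either. By downward induction, $g$ has constant sign on $[z,x]$.

Put $h=x-z$ and $w(u)=(u-z)^m(x-u)^m$. Integrating by parts $m$ times gives

$$
c\,h^{2m+1}\min_{[z,x]}|g^{(m)}|\le\Big|\int_z^xw\,g^{(m)}\Big|=\Big|\int_z^xw^{(m)}g\Big|\le Ch^m\int_z^x|g|=Ch^m\Big|\int_z^xg\Big|,
$$

with $c,C>0$ depending only on $m$. ∎

## 3. Proof of the Theorem

We may assume that $S$ is smooth on all of $\mathbb R^2$ and that $\varepsilon<1$. Implicit constants depend only on $S$ and $\chi$. Put

$$
\sigma=\frac1{t+1},
$$

so that the goal is $\|T_\lambda\|^2\lesssim\lambda^{-\sigma}$.

For an open set $E\subset\mathbb R^2$, let $T_E$ be the operator with kernel $e^{i\lambda S}\chi\mathbf 1_E$, and let $E_x=\{y:(x,y)\in E\}$. Then $T_ET_E^*$ has the Hermitian kernel

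$$
K(x,z)=\int_{E_x\cap E_z}e^{i\lambda\phi(y)}\psi(y)\,dy,
$$

where $\phi(y)=S(x,y)-S(z,y)$ and $\psi(y)=\chi(x,y)\overline{\chi(z,y)}$. We have $\sup|\psi|+\int|\psi'|\lesssim1$, and

$$
\phi^{(k+1)}(y)=\int_z^x\partial_y^kF(u,y)\,du\qquad(k\ge0).\tag{1}
$$

If $t=0$, then $F(0,0)\ne0$ and Hörmander's argument applies with $E=\mathbb R^2$. For small $\varepsilon$, (1) gives $|\phi'|\gtrsim|x-z|$ and $|\phi''|+|\phi'''|\lesssim|x-z|$ on the support of $\psi$. Two integrations by parts give $|K|\lesssim(1+\lambda|x-z|)^{-2}$, and Schur's test gives $\|T_\lambda\|^2\lesssim\lambda^{-1}$.

From now on $t>0$, so $\sigma<1$.

### Step 1. The principal part

The point $(t,t)$ lies on the boundary of $\mathcal N$. Choose a supporting line $p+\gamma q=d$ of $\mathcal N$, with $0<\gamma<\infty$, as follows. If $(t,t)$ lies on a compact edge, possibly as an endpoint, take the line of that edge. Otherwise $(t,t)$ lies on an unbounded edge, whose vertex has both coordinates at most $t$. In that case take any such supporting line through this vertex.

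Let

$$
P(x,y)=\sum_{p+\gamma q=d}c_{pq}x^py^q .
$$

Then

$$
d\le(1+\gamma)t,\quad\text{and $P$ has a term with $q\le t$ and a term with $p\le t$.}\tag{2}
$$

The inequality holds because $(t,t)\in\mathcal N$. The two terms come from the endpoints of the compact edge, or both from the chosen vertex.

The axes and the curves $|y|=|x|^\gamma$ cut the plane into eight regions. Changing the sign of $x$ or $y$ preserves (2) and operator norms. So does interchanging $x$ and $y$, which transposes the operator and replaces $(\gamma,d)$ by $(1/\gamma,d/\gamma)$. It therefore suffices to estimate $T_\Omega$, for all small $\varepsilon$, where

$$
\Omega=\{0<x<\varepsilon,\ 0<y<x^\gamma\}.
$$

For fixed $j,k\ge0$ we have, uniformly in $c\in[0,1]$ as $x\to0^+$,

$$
(\partial_x^j\partial_y^kF)(x,cx^\gamma)=x^{d-j-\gamma k}\big[(\partial_x^j\partial_y^kP)(1,c)+o(1)\big].\tag{3}
$$

To see this, expand $F$ by Taylor's formula to a large order $M$. Each monomial not in $P$ has $p+\gamma q>d$ and contributes $O(x^{p+\gamma q-j-\gamma k})$ to the left side. The remainder contributes $O(x^{(M+1-j-k)\min(1,\gamma)})$.

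### Step 2. Finitely many sectors

Let $c\in[0,1]$ be a root of multiplicity $m$ of the nonzero polynomial $P(1,\cdot)$. If $c=0$, then $m\le t$ by (2).

If $c>0$, write $P(1,y)=(y-c)^mQ(y)$ with $Q(c)\ne0$. For $x>0$, homogeneity gives

$$
P(x,y)=(y-cx^\gamma)^m\,x^{d-\gamma m}\,Q(yx^{-\gamma}).
$$

Hence all derivatives of order $m$ are nonzero at $(1,c)$:

$$
\partial_x^j\partial_y^{m-j}P(1,c)=m!\,(-\gamma c)^jQ(c)\ne0\qquad(0\le j\le m).
$$

In particular, $P$ has degree at least $m$ in each variable, so $m\le d$ and $\gamma m\le d$. Adding these and using (2) gives $m\le2t$.

Partition $[0,1]$ into finitely many closed intervals $[a,b]$ with disjoint interiors, so that each root lies in exactly one of them. Make the interval containing a root so short that the derivatives just considered stay nonzero on $\{1\}\times[a,b]$. For the root $0$ this refers only to $\partial_y^mP$. For a positive root, require also that $a>0$. On the remaining intervals $P(1,\cdot)$ does not vanish, and we set $m=0$.

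Now take $\varepsilon$ small. By (3), $\Omega$ is divided, up to a null set, into finitely many sectors

$$
\Sigma=\{0<x<\varepsilon,\ ax^\gamma<y<bx^\gamma\},
$$

each of one of two types.

- **Type I.** Here $0\le m\le t$, and $|\partial_y^mF|\gtrsim x^{d-\gamma m}$ on $\Sigma$.
- **Type II.** Here $1\le m\le2t$ and $a>0$, and $|\partial_x^j\partial_y^{m-j}F|\gtrsim x^{d-j-\gamma(m-j)}$ on $\Sigma$ for all $0\le j\le m$.

All horizontal and vertical slices of $\Sigma$ are intervals. It remains to prove $\|T_\Sigma\|^2\lesssim\lambda^{-\sigma}$ for each sector.

### Step 3. A bound valid for both types

Fix $0<z<x<\varepsilon$, and put

$$
J=\Sigma_x\cap\Sigma_z,\qquad v=\frac{|x-z|}{x},\qquad\Lambda=\lambda x^{d+1+\gamma}.
$$

Note that $|J|\le z^\gamma\le x^\gamma$. By (2) we have $\sigma(d+1+\gamma)\le1+\gamma$, so

$$
x^{1+\gamma}\Lambda^{-\sigma}\le\lambda^{-\sigma}.\tag{4}
$$

For $y\in J$, the segment $[z,x]\times\{y\}$ lies in $\Sigma$, so $\partial_y^mF$ has constant sign on it. Keeping only the right half of this segment in (1), we get

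$$
|\phi^{(m+1)}(y)|\gtrsim(x-z)\,x^{d-\gamma m}=\lambda^{-1}x^{-\gamma(m+1)}\Lambda v\qquad(y\in J).\tag{5}
$$

When $m=0$ we also need to control $\phi''$. By (3), $|\partial_yF(u,y)|\lesssim u^{d-\gamma}\le x^dz^{-\gamma}$ on the segment. Hence $\int_J|\phi''|\lesssim(x-z)x^d$, which matches the lower bound in (5).

In all cases, van der Corput's lemma and the trivial estimate give

$$
\Big|\int_Ie^{i\lambda\phi}\psi\Big|\lesssim x^\gamma\min\big\{1,(\Lambda v)^{-\frac1{m+1}}\big\}\qquad\text{for every interval }I\subset J.\tag{6}
$$

### Step 4. Sectors of type I

Take $E=\Sigma$. Since $m\le t$, we have $\sigma\le1/(m+1)$. So (6) and (4) give, for $z<x$,

$$
|K(x,z)|\lesssim x^\gamma(\Lambda v)^{-\sigma}\le\lambda^{-\sigma}x^{-1}v^{-\sigma}.
$$

Write $T_\Sigma T_\Sigma^*=H+H^*$, where $H$ has kernel $K(x,z)\mathbf 1_{z<x}$. Substituting $z=(1-v)x$, we obtain

$$
|Hf(x)|\lesssim\lambda^{-\sigma}\int_0^1v^{-\sigma}\,|f((1-v)x)|\,dv .
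$$

By Minkowski's inequality,

$$
\|T_\Sigma\|^2\le2\|H\|\lesssim\lambda^{-\sigma}\int_0^1v^{-\sigma}(1-v)^{-1/2}\,dv\lesssim\lambda^{-\sigma},
$$

because $\sigma<1$.

### Step 5. Sectors of type II

For each choice of signs $s_0,\dots,s_{m-1}\in\{\pm1\}$, let

$$
E=\{(x,y)\in\Sigma:\ s_j\,\partial_x^jF(x,y)>0\ \text{ for }0\le j<m\}.
$$

Since $\partial_y^{m-j}\partial_x^jF\ne0$ on $\Sigma$, Rolle's theorem shows that $\partial_x^jF$ has at most $m-j$ zeros on each vertical slice of $\Sigma$. In particular, these $2^m$ sets partition $\Sigma$ up to a null set. It suffices to estimate $T_E$ for each of them.

Fix $z<x$ as in Step 3. If $J$ is empty, then $K(x,z)=0$. Otherwise $ax^\gamma<bz^\gamma$, and since $a>0$, the numbers $x$ and $z$ are comparable.

Remove from $J$ the zeros of $\partial_x^jF(x,\cdot)$ and $\partial_x^jF(z,\cdot)$ for $0\le j<m$. Remove also the zeros of $\phi''$, of which there are at most $m-1$ by (5) and Rolle's theorem. At most $m(m+2)$ open intervals remain. On each of them $\phi'$ is monotone, and each is either contained in $E_x\cap E_z$ or disjoint from it.

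Let $I$ be one of the intervals contained in $E_x\cap E_z$, and let $y\in I$. The sign lemma applies to $g=F(\cdot,y)$ on $[z,x]$, where $|g^{(m)}|\gtrsim x^{d-m}$. With (1), it gives

$$
|\phi'(y)|\gtrsim(x-z)^{m+1}x^{d-m}=\lambda^{-1}x^{-\gamma}\Lambda v^{m+1}.
$$

By van der Corput's lemma with $n=1$, the integral over $I$ is $O(x^\gamma(\Lambda v^{m+1})^{-1})$. Combining this with (6) and summing over the intervals, we get

$$
|K(x,z)|\lesssim x^\gamma\min\Big\{1,\ (\Lambda v)^{-\frac1{m+1}},\ (\Lambda v^{m+1})^{-1}\Big\}.\tag{7}
$$

The kernel $K$ is Hermitian and vanishes unless $x$ and $z$ are comparable. So (7) also holds for $z>x$, with the same definitions of $v$ and $\Lambda$, and $v\lesssim1$ wherever $K\ne0$.

We now integrate (7) in $z$, with $|dz|=x\,dv$. The first entry of the minimum gives $\int|K|\,dz\lesssim x^{1+\gamma}$. For the other two, split at $v_0=\Lambda^{-1/(m+2)}$:

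$$
\int_0^{v_0}(\Lambda v)^{-\frac1{m+1}}\,dv+\int_{v_0}^\infty\frac{dv}{\Lambda v^{m+1}}=\frac{m+2}{m}\,\Lambda^{-\frac2{m+2}} .
$$

Since $m\le2t$, we have $\sigma\le2/(m+2)$. Therefore, by (4),

$$
\int|K(x,z)|\,dz\lesssim x^{1+\gamma}\min\big\{1,\Lambda^{-\frac2{m+2}}\big\}\le x^{1+\gamma}\Lambda^{-\sigma}\le\lambda^{-\sigma}.
$$

Schur's test gives $\|T_E\|^2\lesssim\lambda^{-\sigma}$.

Summing over the finitely many sign sets, sectors and regions yields $\|T_\lambda\|\lesssim\lambda^{-\sigma/2}=\lambda^{-1/(2t+2)}$. ∎

## References

- [BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
- [CCW] A. Carbery, M. Christ, J. Wright, Multidimensional van der Corput and sublevel set estimates, *J. Amer. Math. Soc.* 12 (1999), 981–1015.
- [G1] M. Greenblatt, A direct resolution of singularities for functions of two variables with applications to analysis, *J. Anal. Math.* 92 (2004), 233–257.
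- [G2] M. Greenblatt, Sharp $L^2$ estimates for one-dimensional oscillatory integral operators with $C^\infty$ phase, *Amer. J. Math.* 127 (2005), 659–695.
- [H] L. Hörmander, Oscillatory integrals and multipliers on $FL^p$, *Ark. Mat.* 11 (1973), 1–11.
- [KK] M. Kang, J. Kim, Sharp global $L^2$ estimates for oscillatory integral operators with quasi-homogeneous phases, arXiv:2610.36969.
- [PS] D. H. Phong, E. M. Stein, The Newton polyhedron and oscillatory integral operators, *Acta Math.* 179 (1997), 105–152.
- [PSS] D. H. Phong, E. M. Stein, J. Sturm, Multilinear level set operators, oscillatory integral operators, and Newton polyhedra, *Math. Ann.* 319 (2001), 573–596.
- [R1] V. S. Rychkov, Sharp $L^2$ bounds for oscillatory integral operators with $C^\infty$ phases, *Math. Z.* 236 (2001), 461–489.
- [R2] V. S. Rychkov, *Estimates for Oscillatory Integral Operators*, Ph.D. thesis, Princeton University, 2002, arXiv:math/0204269.
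- [S1] A. Seeger, Degenerate Fourier integral operators in the plane, *Duke Math. J.* 71 (1993), 685–745.
- [S2] A. Seeger, Radon transforms and finite type conditions, *J. Amer. Math. Soc.* 11 (1998), 869–897.
- [St] E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton University Press, 1993.
- [X] L. Xiao, Endpoint estimates for one-dimensional oscillatory integral operators, *Adv. Math.* 316 (2017), 255–291.
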